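\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cut}{\mathrm{cut}}

\title{\bf A Dichotomy for the Shortest Superstring Problem\\ with Bounded Orbit Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orbit size of a letter is the number of times it occurs in the input strings. In 1989, Timkovskii showed that shortest superstrings can be found in polynomial time when every orbit has size at most two, and asked what happens for larger constants. We answer this question for every constant. For orbit size three and strings of any length, the Shortest Superstring problem is solvable in polynomial time by one minimum cost flow computation. For orbit size four it is APX-hard, even if all strings have length three. This classifies the problem, and the Maximal Compression problem, for every pair of bounds on length and orbit size. At orbit size four we also prove explicit approximation lower bounds of $253/252$ and $156/155$ for the two problems. The second bound carries over to MAX-ATSP.
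\end{abstract}

\section{Introduction}

The \textbf{Shortest Superstring problem} asks for a shortest string that contains each member of a given finite set $S$ as a substring. It is a standard model of sequence assembly, and it has long been asked how simple its instances can be while remaining hard.

Two measures of simplicity have been studied closely. One is the length of the strings. Here Gallant, Maier and Storer~\cite{GMS80} found the threshold: length two is easy and length three is NP-hard. The other is the \emph{maximal orbit size}, the largest number of occurrences of a single letter in $S$. Timkovskii~\cite{T90} gave a polynomial time algorithm for orbit size two and asked about each constant $k\ge3$. Middendorf~\cite{M94} proved NP-hardness for orbit size six and length four. To our knowledge, the cases $k=3,4,5$ have remained open.

Hardness of approximation was known only for larger orbits. Blum et al.~\cite{BJL94} showed that the general problem is APX-hard, and Ott~\cite{O99} gave the first explicit bound. Vassilevska~\cite{V05} obtained the factor $1217/1216$ with orbit size twenty. Karpinski and Schmied~\cite{KS11} obtained $333/332$ with orbit size eight, and recalled Timkovskii's question. On the algorithmic side, the approximation ratio for general instances has recently dropped to $7/3$~\cite{CKMS26} and then to $2$~\cite{OAI26,YS26}.

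In this paper, we locate the threshold. Orbit size three is solvable exactly in polynomial time, with no restriction on length. Orbit size four is APX-hard already for length three. With length at most eight, orbit size four is NP-hard to approximate within any factor below $253/252$.

\medskip\noindent
\textbf{Maximal Compression problem.} Here one maximizes the number of letters saved by the superstring, compared with concatenating the input. The optimal solutions are the same as before, but approximation ratios are measured differently. The bound of~\cite{KS11} is $204/203$, again with orbit size eight. We prove the same dichotomy for this problem, and the bound $156/155$ with orbit size four.

\medskip\noindent
\textbf{Maximum Asymmetric Traveling Salesperson (MAX-ATSP) problem.} The goal is a heaviest Hamiltonian cycle in a complete digraph with nonnegative weights. This problem contains Maximal Compression, so our bound $156/155$ applies to it as well.

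\section{Preliminaries}

We write $|s|$ for the length of a string $s$ and put $\|S\|=\sum_{s\in S}|s|$. The \emph{compression} of a superstring $s$ for $S$ is $\|S\|-|s|$. We assume that no member of $S$ is a substring of another. Deleting such a member preserves the set of superstrings and increases no orbit size.

\begin{definition}
An \emph{$(r,k)$-instance} is a set of strings of length at most $r$ in which every letter occurs at most $k$ times in total.
\end{definition}

For distinct $u,v\in S$, their \emph{overlap} is the longest suffix of $u$ that is a prefix of $v$. It is shorter than both $u$ and $v$.

\begin{definition}
The \emph{overlap graph} $G_S$ has vertex set $S$. It has an arc $e=(u,v)$ whenever $u\ne v$ and the overlap of $u$ and $v$ is nonempty. The weight $w(e)$ is the length of that overlap.
\end{definition}

Two distinct arcs \emph{conflict} if they have the same tail or the same head. A \emph{packing} is a set of arcs with no conflict and no directed cycle, that is, the arc set of a family of vertex-disjoint directed paths.

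\section{Related Work}

We collect the known results that we use. The first is standard; see, for example,~\cite{TU88,BJL94}.

\begin{fact}\label{fact:packing}
A packing of weight $c$ in $G_S$ yields a superstring with compression at least $c$. A superstring with compression $c$ yields a packing of weight at least $c$. Both conversions take polynomial time.
\end{fact}

For the first conversion, merge the strings along each path and concatenate the results. For the second, order the strings by their first occurrences. Adding one vertex to $G_S$ and giving all missing arcs weight zero yields the next fact.

\begin{fact}\label{fact:atsp}
Maximal Compression can be approximated within every factor within which MAX-ATSP can be approximated.
\end{fact}

\begin{theorem}[\cite{GMS80}]\label{thm:gms}
Shortest superstrings for strings of length at most two can be computed in polynomial time.
\end{theorem}

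In the \emph{3-Dimensional Matching problem} we are given disjoint sets $X,Y,Z$ and triples $T\subseteq X\times Y\times Z$. We seek a largest set of pairwise disjoint triples, and denote its size by $\nu(T)$.

\begin{theorem}[\cite{K91}]\label{thm:kann}
3-Dimensional Matching is APX-hard when every element lies in at least one and at most three triples.
\end{theorem}

\subsection{Hybrid Problem}

An instance of the Hybrid problem of Berman and Karpinski~\cite{BK99} is a system of linear equations modulo two, each with two or three variables. We use the version built from bi-wheel amplifiers by Karpinski, Lampis and Schmied, which rests on H{\aa}stad's theorem~\cite{H01}.

\begin{theorem}[\cite{KLS15}]\label{thm:hybrid}
For every $\epsilon>0$, consider systems $\cH$ with $21m$ variables and the following structure.
\begin{enumerate}
\item[$(i)$] The variables are arranged in at most $\epsilon m$ disjoint circles, each of length at least seven. Every two consecutive variables $x,y$ have a \emph{circle equation} $x\oplus y=0$.
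\item[$(ii)$] There are $9m$ \emph{matching equations} $x\oplus y=1$, each joining two different circles, and $m$ equations $x\oplus y\oplus z=1$. Every variable occurs exactly once in these $10m$ equations.
\end{enumerate}
It is NP-hard to distinguish systems in which some assignment violates at most $\epsilon m$ equations from systems in which every assignment violates at least $(\frac12-\epsilon)m$ equations.
\end{theorem}

The circles are those of the construction in~\cite{KLS15}, which creates two for each variable of the underlying MAX-E3-LIN instance. The bound $\epsilon m$ on their number is obtained by first repeating every equation of that instance a constant number of times.

\section{Our Contribution}

Our main result consists of the following two theorems.

\begin{theorem}\label{thm:three}
If every letter occurs at most three times in $S$, then a shortest superstring for $S$ can be computed in polynomial time.
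\end{theorem}

\begin{theorem}\label{thm:four}
The Shortest Superstring problem and the Maximal Compression problem are APX-hard on $(3,4)$-instances.
\end{theorem}

Together with Theorem~\ref{thm:gms}, they leave no case open.

\begin{corollary}
For positive integers $r$ and $k$, both problems are solvable in polynomial time on $(r,k)$-instances if $r\le2$ or $k\le3$. In all other cases, both are APX-hard.
\end{corollary}

Slightly longer strings give explicit bounds at the threshold.

\begin{theorem}\label{thm:explicit}
For every $\epsilon>0$, it is NP-hard on $(8,4)$-instances to approximate the Shortest Superstring problem within $\frac{253}{252}-\epsilon$, and the Maximal Compression problem within $\frac{156}{155}-\epsilon$.
\end{theorem}

Fact~\ref{fact:atsp} then gives the following.

\begin{corollary}
For every $\epsilon>0$, it is NP-hard to approximate MAX-ATSP within $\frac{156}{155}-\epsilon$.
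\end{corollary}

\section{Reduction to Minimum Cost Flow}

In this section every letter occurs at most three times in $S$. By Fact~\ref{fact:packing}, it suffices to find a heaviest packing in $G_S$.

\subsection{Main Ideas and Overview}

Consider $S=\{pab,\ abp,\ xa,\ by\}$. Using the longest overlap $ab$ gives compression two. The optimum $xabpaby$ has compression three: it gives up $ab$ and uses the overlaps $a$ and $b$ instead.

We show that this is essentially the only kind of choice. After some dispensable arcs are removed, the arcs fall into independent groups. Each group has one main arc and at most two side arcs, which together weigh no more than the main arc. The main arcs would be optimal if they formed no cycle.

Breaking a cycle and taking the side arcs can close a larger cycle, which must then be broken in turn. We describe this by a flow. Every cycle of main arcs sends out one unit. A potential new cycle that needs $k$ breaks in order to close absorbs $k-1$ units for free. If it receives a $k$-th unit, it must pass that unit on or pay for it.

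Our basic operation is the exchange of two arcs that patches two cycles together, familiar from the algorithm of Gilmore and Gomory~\cite{GG64}.

\subsection{The Structure of the Overlap Graph}

\begin{lemma}\label{lem:local}
Every vertex of $G_S$ has indegree and outdegree at most two. If $e=(u,v)$, $f=(u,x)$ and $g=(y,v)$ are three distinct arcs, then one of the following holds:
\begin{enumerate}
\item[$(i)$] $w(f)+w(g)\le w(e)$;
\item[$(ii)$] $x=y$, and both $w(f)$ and $w(g)$ exceed $w(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last letter of a string occurs in that string and in each of its out-neighbors. This bounds the outdegree. The first letter bounds the indegree.

Let $\ell=w(e)$. Place $u$ and $v$ on the integer line so that $v$ starts at position $1$ and $u$ ends at position $\ell$. Place $x$ according to $f$, so that it starts at $\ell-w(f)+1$ and ends after $\ell$. Place $y$ according to $g$, so that it starts before $1$ and ends at $w(g)$.

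Suppose that $(i)$ fails. Then all four placed strings cover the position $\max\{1,\ell-w(f)+1\}$, and they carry the same letter there. Two of these four occurrences must coincide. Since $u\ne v$ and $x,y\notin\{u,v\}$, we get $x=y$, with identical placements. This string starts before $1$ and ends after $\ell$, which gives $(ii)$.
\end{proof}

Thus an arc conflicts with at most two others, one at each end. We call $e$ a \emph{skip} if it is as in case $(ii)$. A skip is lighter than every arc with which it conflicts.

\begin{lemma}\label{lem:skip}
Some heaviest packing contains no skip.
\end{lemma}

\begin{proof}
Take a heaviest packing $F$ with as few skips as possible. Suppose that it contains a skip $e=(u,v)$, with conflicting arcs $f=(u,x)$ and $g=(x,v)$. Neither $f$ nor $g$ lies in $F$. Neither is a skip, as both are heavier than $e$.

Let $e'$ and $e''$ be the arcs of $F$ entering and leaving $x$. If one of them does not exist, omit it below and count its weight as zero. Lemma~\ref{lem:local}, applied to $f$ and to $g$, gives
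\[
w(f)\ge w(e)+w(e'),\qquad w(g)\ge w(e)+w(e'').
\]
So $F_1=F-e-e'+f$ and $F_2=F-e-e''+g$ are at least as heavy as $F$. They have no conflicts and fewer skips.

If $F_1$ contains a cycle, then $F$ contains a path from $x$ to $u$. If $F_2$ contains a cycle, then $F$ contains a path from $v$ to $x$. These two paths and $e$ would form a closed walk in $F$. Hence $F_1$ or $F_2$ is a packing, contrary to the choice of $F$.
\end{proof}

Delete all skips. A remaining arc with two conflicts satisfies Lemma~\ref{lem:local}$(i)$, so it is strictly heavier than both conflicting arcs. Two arcs with two conflicts each therefore cannot conflict with one another. It follows that every connected component of the conflict relation consists of one arc, of two arcs, or of a chain of three arcs whose middle arc weighs at least as much as the other two together.

Choose a heaviest arc in each component and call it a \emph{main arc}. Let $M$ be the set of main arcs, and call the other arcs \emph{side arcs}. A main arc $e=(u,v)$ has at most one side arc of each of the forms
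\[
f_e=(u,x_e),\qquad g_e=(y_e,v).
\]
If one is missing, add it with weight zero, using a new vertex as $x_e$ or $y_e$. Call the resulting graph $G$. By Lemma~\ref{lem:skip}, a heaviest packing in $G$ gives a heaviest packing in $G_S$ once the added arcs are discarded.

For every $e\in M$, the arc $f_e$ is the only arc of $G$ entering $x_e$, and $g_e$ is the only arc leaving $y_e$. Moreover,
\[
c(e):=w(e)-w(f_e)-w(g_e)\ge0.
\]

\subsection{Constructing the Network $\cN$ from $G$}

For each $e\in M$ introduce an auxiliary arc $d_e=(y_e,x_e)$, the \emph{gap} of $e$. A gap may be a loop, and it is not an arc of $G$.

Among the main arcs and gaps together, at most one arc enters and at most one leaves each vertex. They therefore partition the vertices into directed paths and directed cycles. We call these \emph{open blocks} and \emph{closed blocks}, respectively. Let $k(B)$ be the number of gaps in a block $B$. A closed block without gaps is a \emph{ring}. For a closed block with at least one gap, put
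\[
b(B)=\min\{w(f_e),\,w(g_e): d_e\in B\}.
\]

\begin{definition}
The nodes of the network $\cN$ are the blocks and a sink $t$. Each ring supplies one unit, to be sent to $t$. The arcs are as follows.
\begin{enumerate}
\item[$(i)$] Each $e\in M$ gives a \emph{transfer arc} from the block containing $e$ to the block containing $d_e$, with capacity $1$ and cost $c(e)$.
\item[$(ii)$] Each open block has a \emph{free arc} to $t$, with infinite capacity and cost $0$.
\item[$(iii)$] Each closed block $B$ with $k(B)\ge1$ has a \emph{free arc} to $t$, with capacity $k(B)-1$ and cost $0$. It also has a \emph{paid arc} to $t$, with capacity $1$ and cost $b(B)$.
\end{enumerate}
\end{definition}

Exactly $k(B)$ transfer arcs have head $B$, loops included. The \emph{exchange at $e$} replaces $e$ and $d_e$ by $f_e$ and $g_e$. If $e$ lies on a cycle and $d_e$ lies on a different path or cycle, the exchange inserts the whole first cycle, opened at $e$, in place of $d_e$.

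\subsection{Constructing a Packing from a Flow}

\begin{lemma}\label{lem:flowtopack}
From an integral feasible flow of cost $C$ in $\cN$, one can compute in polynomial time a packing in $G$ of weight at least $w(M)-C$.
\end{lemma}

\begin{proof}
Apply the following two operations as long as possible.
\begin{itemize}
\item Cancel a directed cycle of transfer arcs that carry flow.
\item If a block has spare capacity on its free arc and sends a unit along another arc, remove one unit along a flow path to $t$ that starts with that arc. Send it along the free arc instead.
\end{itemize}
Costs are nonnegative, so neither operation increases the cost. Each decreases the total flow on transfer arcs and paid arcs, so the process ends after linearly many steps.

Afterwards, open blocks use only their free arcs. Suppose that a closed block $B$ with $k(B)\ge1$ sends flow along a transfer arc or its paid arc. Then its free arc carries $k(B)-1$ units. Since $B$ receives at most $k(B)$ units, all its incoming transfer arcs carry flow, and exactly one unit leaves it by an arc other than the free arc. A ring receives nothing and sends one unit along a transfer arc.

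Let $A\subseteq M$ be the set of main arcs whose transfer arcs carry flow. These transfer arcs contain no directed cycle, and at most one leaves each block. So they form a forest on the blocks, with every tree directed towards a root. Every block other than a root is closed, and all its gaps belong to members of $A$. No root is a ring.

Perform the exchanges at all $e\in A$, working from the leaves to the roots. By induction, just before the exchange at $e$, the block of $e$ and its descendants form one cycle without gaps. At the end, each tree forms one path if its root is open, and one cycle if its root is closed.

Consider a closed root $B$. If it does not use its paid arc, it receives at most $k(B)-1$ units, so its cycle still contains a gap. If it uses its paid arc, all its gaps have been exchanged. Its cycle then contains a side arc of weight $b(B)$, which we delete.

Deleting all remaining gaps now leaves a packing in $G$. Its weight is $w(M)$ minus the cost of the modified flow.
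\end{proof}

\subsection{Defining the Flow from a Packing}

An arbitrary packing may omit several main arcs of one block, and need not have the tree structure above. A cut argument shows that it gains nothing from this.

\begin{lemma}\label{lem:packtoflow}
For every packing $F$ in $G$, the network $\cN$ has a feasible flow of cost at most $w(M)-w(F)$.
\end{lemma}

\begin{proof}
Let $A=M\setminus F$. All side arcs in $F$ belong to members of $A$. Let $D$ be the set of closed blocks that contain a gap $d_e$ with $e\in A$ and $\{f_e,g_e\}\not\subseteq F$. Then
\[
w(M)-w(F)\ \ge\ \sum_{e\in A}c(e)+\sum_{B\in D}b(B).
\]
It is therefore enough to find a feasible flow that uses only free arcs, the transfer arcs of $A$, and the paid arcs of $D$.

Suppose that there is none. By the max-flow min-cut theorem, some set $U$ of blocks has more supply than the allowed arcs can carry out of it. Such a set contains no open block. For every closed block $B$, its supply minus its free capacity is $1-k(B)$. Hence
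\begin{equation}\label{eq:cut}
|U|-\sum_{B\in U}k(B)\ >\ a(U)+|D\cap U|,
\end{equation}
where $a(U)$ counts the transfer arcs of $A$ that leave $U$.

Consider the undirected multigraph on $U$ formed by \emph{all} transfer arcs with both ends in $U$. Both sides of~\eqref{eq:cut} are additive over its components, so we may assume that it is connected. It then has at least $|U|-1$ edges. On the other hand, the number of transfer arcs with head in $U$ is $\sum_{B\in U}k(B)$, which is at most $|U|-1$ by~\eqref{eq:cut}.

So the multigraph is a tree, and the blocks of $U$ contain exactly $|U|-1$ gaps. The left side of~\eqref{eq:cut} equals $1$, which forces $a(U)=0$ and $D\cap U=\emptyset$.

Let $j$ be the number of members of $A$ lying in blocks of $U$. Since $a(U)=0$, their transfer arcs are edges of the tree. Start with the $|U|$ disjoint cycles of $U$ and perform these $j$ exchanges. Each joins two different cycles, because the edges belong to a tree. We obtain $|U|-j$ cycles, which together contain $|U|-1-j$ gaps. One of these cycles has no gap.

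The main arcs of this cycle lie outside $A$, and hence in $F$. Its side arcs lie in $F$ because $D\cap U=\emptyset$. Thus $F$ contains a cycle, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

The graph $G$ and the network $\cN$ can be built in polynomial time, and $\cN$ has $O(|S|)$ nodes and arcs. Lemma~\ref{lem:packtoflow}, applied to the empty packing, shows that a feasible flow exists. Compute an integral minimum cost flow~\cite{AMO93}, and let $C$ be its cost.

Lemma~\ref{lem:flowtopack} gives a packing of weight at least $w(M)-C$. By Lemma~\ref{lem:packtoflow}, no packing in $G$ is heavier. Discarding the added arcs gives a heaviest packing in $G_S$, and Fact~\ref{fact:packing} turns it into a shortest superstring. \qed

\section{Reduction from 3-Dimensional Matching}

The algorithm depends on every side arc conflicting with just one main arc. With a fourth occurrence of a letter, a side arc can conflict with main arcs of two different rings. This is enough for hardness.

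\subsection{Constructing $S_T$ from $T$}

Let $T\subseteq X\times Y\times Z$ be as in Theorem~\ref{thm:kann}, and let $N=|X|+|Y|+|Z|$. For each triple $\tau$ take two letters $a_\tau,b_\tau$. For each element $q$, order the triples containing $q$ cyclically and take a letter $c_{q,\tau}$ for each of them. Write $c^+_{q,\tau}$ for the letter of the next triple in this order.

A triple $\tau=(x,y,z)$ contributes six strings. Each $*$ stands for a new letter that occurs nowhere else.
\[
\begin{array}{ll}
L_{x,\tau}=c_{x,\tau}\,{*}\,a_\tau, & R_{x,\tau}=a_\tau\,{*}\,c^+_{x,\tau},\\[2pt]
L_{y,\tau}=c_{y,\tau}\,a_\tau\,b_\tau,\qquad & R_{y,\tau}=a_\tau\,b_\tau\,c^+_{y,\tau},\\[2pt]
L_{z,\tau}=c_{z,\tau}\,{*}\,b_\tau, & R_{z,\tau}=b_\tau\,{*}\,c^+_{z,\tau}.
\end{array}
\]
The letters $a_\tau$ and $b_\tau$ occur four times, and all others at most twice. So these strings form a $(3,4)$-instance $S_T$, with $\|S_T\|=18|T|$.

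Checking the occurrences of the last letter of each string gives the complete list of arcs.
\begin{enumerate}
\item[$(i)$] A \emph{connector} of weight $1$ leads from $R_{q,\tau}$ to the string beginning with $c^+_{q,\tau}$.
\item[$(ii)$] Each triple has three \emph{straight arcs} $(L_{q,\tau},R_{q,\tau})$, of weights $1,2,1$ for $q=x,y,z$.
\item[$(iii)$] Each triple has two \emph{cross arcs} $(L_{x,\tau},R_{y,\tau})$ and $(L_{y,\tau},R_{z,\tau})$, of weight $1$.
\end{enumerate}
The connectors and straight arcs form one cycle for each element, which we call its ring. Their total weight is $7|T|$.

\subsection{Proof of Theorem~\ref{thm:four}}

Define the \emph{loss} of a packing $F$ as $7|T|-w(F)$.

Suppose that we are given $h$ disjoint triples. For each of them, replace its straight arcs by its cross arcs. This turns three rings into one path and loses $2$. Delete one connector from each of the other $N-3h$ rings. The result is a packing with loss $N-h$.

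Conversely, let $F$ be any packing. The arcs that $F$ takes from a triple $(x,y,z)$ fall short of weight $4$ by at least the following amounts:
\[
\begin{array}{l|ccccccc}
\text{straight arcs missing from }F & x & y & z & x,y & x,z & y,z & x,y,z\\ \hline
\text{shortfall at least} & 1 & 2 & 1 & 2 & 2 & 2 & 2
\end{array}
\]
Let $T'$ be the set of triples that miss all three straight arcs, and let $Q$ be the set of their elements. For every other triple, the shortfall is at least the number of missing straight arcs. A missing connector loses $1$. Since every ring misses an arc, the loss of $F$ is at least $2|T'|+N-|Q|$.

Choose a maximal family of disjoint triples in $T'$, say of size $h$. Every other triple of $T'$ meets this family, so
\[
|Q|\le 3h+2(|T'|-h)=2|T'|+h.
\]
The loss of $F$ is therefore at least $N-h$.

By Fact~\ref{fact:packing}, the maximum compression is $7|T|-N+\nu(T)$ and the minimum length is $11|T|+N-\nu(T)$. Moreover, a superstring that is $\delta$ letters longer than the optimum yields, in polynomial time, at least $\nu(T)-\delta$ disjoint triples.

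Each triple meets at most six others, so $|T|\le7\nu(T)$. Also $N\le3|T|$. Both optima are thus at most $98\,\nu(T)$. We have an L-reduction to each of the two problems, and Theorem~\ref{thm:kann} completes the proof. \qed

\section{Reduction from the Hybrid Problem}

Karpinski and Schmied~\cite{KS11} encode a binary choice by two strings $UV$ and $VU$, and use such a pair for each circle equation and each matching equation. We keep these pairs for the matching equations. A circle equation receives no strings of its own: it is represented by a word shared by two gadgets.

\subsection{Constructing $S_{\cH}$ from $\cH$}

Let $\cH$ be as in Theorem~\ref{thm:hybrid}, and orient its circles. We define \emph{ports}, group them into cyclically ordered \emph{rings}, and join them by directed \emph{links}.
\begin{enumerate}
\item[$(i)$] Each variable $x$ has a port $P_x$. If $y$ follows $x$ on a circle, there is a link $P_x\to P_y$.
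\item[$(ii)$] Each matching equation $x\oplus y=1$ gives the ring $(P_x,P_y)$.
\item[$(iii)$] Each equation $x_0\oplus x_1\oplus x_2=1$ gives three rings $(P_{x_i},A_i,B_i)$ with new ports $A_i,B_i$. It also gives three links $A_i\to B_{i+1}$, with indices modulo three.
\end{enumerate}
Item $(iii)$ is the usual parity gadget from matching theory: a matching in a triangle covers zero or two vertices.

There are $27m$ ports, $24m$ links and $12m$ rings. Each port $P$ has at most one incoming and one outgoing link, and we write $\deg P$ for the number of its links. A ring contains at most two ports of variables, and at most one from any circle. Hence every link joins two different rings, and any two rings are joined by at most two links.

Give every link a word of two new letters. The \emph{window} $W_P$ of a port $P$ consists of two parts: the word of its incoming link, followed by the word of its outgoing link. If one of these links is absent, a single new letter takes the place of its word. Thus
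\[
|W_P|=2+\deg P,\qquad \sum_P|W_P|=2\cdot27m+2\cdot24m=102m.
\]
For each port $P$, with successor $P'$ in its ring, put the string $W_PW_{P'}$ into $S_{\cH}$. Every window occurs in two strings, and every letter in at most two windows. So $S_{\cH}$ is an $(8,4)$-instance, and $\|S_{\cH}\|=204m$.

The letters within each string are distinct. No string contains another. This is clear within one ring, and strings of different rings share at most two of their four parts.

Let $L_P$ be the string that ends with $W_P$, and let $R_P$ be the string that starts with it.

\begin{lemma}\label{lem:ports}
The overlap graph of $S_{\cH}$ consists of a \emph{straight arc} $(L_P,R_P)$ of weight $|W_P|$ for each port $P$, and an arc $(L_P,R_Q)$ of weight $2$ for each link $P\to Q$.
\end{lemma}

\begin{proof}
Every string is $L_P$ for exactly one port $P$. An overlap starting from $L_P$ is determined by another occurrence of its last letter. The occurrence in $R_P$ gives the straight arc, and there is no other unless $P$ has an outgoing link $P\to Q$.

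In that case the letter also occurs in $R_Q$ and $L_Q$. The first gives the arc of weight $2$. An overlap with $L_Q$ would contain the whole window preceding $W_Q$, as well as the word of $P\to Q$. The two rings would then be joined by three links, which is impossible.
\end{proof}

For a set $O$ of ports, let $\cut(O)$ be the number of links with exactly one end in $O$. Let $F_O$ consist of the straight arcs of all ports outside $O$, together with the arcs of all links having both ends in $O$. Since $|W_P|=2+\deg P$, we have
\begin{equation}\label{eq:weight}
w(F_O)=102m-2|O|-\cut(O).
\end{equation}

\subsection{Constructing the Superstring from an Assignment}

\begin{lemma}\label{lem:complete}
If some assignment violates at most $\epsilon m$ equations, then $S_{\cH}$ has a superstring with compression at least $(78-4\epsilon)m$.
\end{lemma}

\begin{proof}
Flip one variable in each violated matching equation. Now all matching equations hold, and at most $2\epsilon m$ other equations are violated.

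We choose a set $O$ containing exactly one port of each ring. Put $P_x$ in $O$ exactly when $x=1$. Next consider an equation $x_0\oplus x_1\oplus x_2=1$. If at least two of its variables are zero, choose $i$ with $x_i=x_{i+1}=0$ and put $A_i$ and $B_{i+1}$ in $O$. If a zero variable $x_j$ is left over, put $A_j$ in $O$. This last case occurs exactly when the equation is violated.

Thus $\cut(O)$ is the number of violated equations. Since $|O|=12m$, equation~\eqref{eq:weight} gives $w(F_O)\ge(78-2\epsilon)m$.

The set $F_O$ has no conflicts. In it, the strings of each ring form a path from $R_P$ to $L_P$, where $P$ is the chosen port. Every cycle of $F_O$ therefore follows a directed cycle of links, that is, a circle of $\cH$. Delete an arc of weight $2$ from each of these at most $\epsilon m$ cycles, and apply Fact~\ref{fact:packing}.
\end{proof}

\subsection{Defining the Assignment}

\begin{lemma}\label{lem:sound}
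If $S_{\cH}$ has a superstring with compression $78m-h$, then some assignment violates at most $h$ equations of $\cH$.
\end{lemma}

\begin{proof}
Take a packing $F$ of weight at least $78m-h$. Let $O$ be the set of ports whose straight arcs are missing from $F$. The arc of a link conflicts with the straight arcs at both its ends, so $F\subseteq F_O$ by Lemma~\ref{lem:ports}. Hence~\eqref{eq:weight} gives
\[
2|O|+\cut(O)\le24m+h.
\]
Since $F$ has no cycle, $O$ meets every ring. Removing a port from $O$ lowers $2|O|$ by two and raises $\cut(O)$ by at most two. We may therefore shrink $O$ to exactly one port per ring while keeping the inequality. Then $\cut(O)\le h$.

Set $x=1$ exactly when $P_x\in O$. Every matching equation holds. A circle equation is violated exactly when its link is counted by $\cut(O)$.

Suppose that an equation with three variables is violated. Then an odd number of its variables are zero, so $O$ contains an odd number of its six ports $A_i,B_i$. Its three links pair up these six ports, so at least one of them is counted by $\cut(O)$. Different equations have different links, so at most $h$ equations are violated.
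\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

By Theorem~\ref{thm:hybrid} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}, it is NP-hard to distinguish maximum compression at least $(78-4\epsilon)m$ from maximum compression at most $(77.5+\epsilon)m$. Since $\|S_{\cH}\|=204m$, the minimum length is at most $(126+4\epsilon)m$ in the first case and at least $(126.5-\epsilon)m$ in the second. As $\epsilon$ tends to zero, the two ratios tend to
\[
\frac{78}{77.5}=\frac{156}{155}\qquad\text{and}\qquad\frac{126.5}{126}=\frac{253}{252}.
\]
This proves the theorem. \qed

\section{Concluding Remarks}

For bounded length and orbit size there is no intermediate behavior. Each class is either solvable exactly in polynomial time or has no polynomial time approximation scheme, unless $\mathrm{P}=\mathrm{NP}$.

We have not determined the approximability of the unrestricted problem. Our explicit factors improve those of~\cite{KS11} at half the orbit size, but they remain close to $1$, far from the factor $2$ of~\cite{OAI26}. The best ratio achievable at orbit size four is also open.

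\end{document}
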